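# Decremental Matching in General Graphs by Sampling and Doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Sidford and Tu showed that a $(1-\varepsilon)$-approximate maximum matching of a general graph can be maintained under edge deletions, against an adaptive adversary, in amortized time $\tilde O(\varepsilon^{-41})$ or $\hat O(\varepsilon^{-17})$. We give a short proof of this theorem with the better bound $O(\varepsilon^{-3}\log^2 n)$. The algorithm runs a static matching algorithm on a random sample of the edges. If the matching is large, it is used. If not, the sampling probability of every edge violated by the dual solution is doubled. No fractional matching is computed, so no regularization or rounding is needed.

## 1. Introduction

We are given a simple graph $G$ with $n$ vertices, none isolated, and $m$ edges. The edges have integer weights $w(e)\in[1,W]$, where $W=n^{O(1)}$. The unweighted case is $W=1$. An adversary deletes the edges one at a time until none is left. We must maintain an explicit matching of weight at least $(1-\varepsilon)\mu(G)$, where $\mu(G)$ is the maximum weight of a matching in the current graph.

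The adversary is *fully adaptive*: it sees all random bits drawn so far. The amortized update time is the total time on a word RAM, including preprocessing, divided by $m$. The notation $\tilde O$ hides polylogarithmic factors in $n/\varepsilon$, and $\hat O$ hides $(n/\varepsilon)^{o(1)}$ factors.

### Previous results

For unweighted bipartite graphs, Bernstein, Probst Gutenberg and Saranurak [BPS] obtained update time $\tilde O(\varepsilon^{-4})$ by *congestion balancing*. This was improved to $\tilde O(\varepsilon^{-3})$ and $\hat O(\varepsilon^{-2})$ in [JJST, BKSW].

For general graphs, Assadi, Bernstein and Dudeja [ABD] obtained $2^{O(1/\varepsilon^2)}\operatorname{polylog} n$, and Dudeja [Du] extended their approach to weighted graphs. The main theorem of Chen, Sidford and Tu [CST, Theorem 1.2] gave the first polynomial dependence on $1/\varepsilon$. It achieves update times $\tilde O(\varepsilon^{-41})$ and $\hat O(\varepsilon^{-17})$ for unweighted graphs, with high probability against a fully adaptive adversary.

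With the rounding algorithm of [BCDLST], that method handles weighted graphs in total time $\tilde O(m\varepsilon^{-20}+n\varepsilon^{-41})$. Recently, Chen [C2] obtained total time $\tilde O(m\varepsilon^{-8}+n\varepsilon^{-47})$.

### What is new

**Theorem 1.** For every $\varepsilon\in(0,1)$ and constant $c>0$, a randomized algorithm maintains a $(1-\varepsilon)$-approximate maximum matching of an unweighted general graph under deletions by a fully adaptive adversary. The approximation guarantee always holds. With probability at least $1-n^{-c}$, the amortized update time is $O(\varepsilon^{-3}\log^2 n)$.

This implies both bounds of [CST, Theorem 1.2]. The same algorithm handles weights. Let $w_{\min}$ be the smallest initial edge weight, and let $R$ be the ratio of the largest initial weight to $w_{\min}$.

**Theorem 2.** For weighted graphs the same guarantees hold with total time
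$$O\big(\min\{mR,\ n^2\log n\}\cdot\varepsilon^{-3}\log^3 n\big).$$

Section 5 deduces the weighted theorems of [CST] from Theorem 2. We do not address their results on general convex sets or their lower bound on the number of rebuilds.

The earlier algorithms maintain a fractional matching that is spread out enough to survive many deletions, and then round it. In [CST] this takes three components:

1. An analysis of entropy regularization.
2. A solver for concave programs over the matching polytope. It uses multiplicative weights over odd sets, Gomory–Hu trees and, for the $\hat O$ bound, almost-linear-time convex flow.
3. A dynamic rounding algorithm, which in turn calls the static algorithm of Duan and Pettie [DP].

Chen [C2] keeps the entropy regularization and develops a new solver for it. Our proof uses none of the three components. The only matching result it needs is the static algorithm of [DP].

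**Credit.** Sampling constraints and doubling the weights of the violated ones is Clarkson's method [Cl]. Assadi [A] applied it to static matching in the streaming model, and our two lemmas adapt his two arguments. In the decremental setting, [ABD] already sample edges, compute a Duan–Pettie dual, and control the violated edges by a union bound. They do so to raise capacities in congestion balancing, and then construct and round a fractional matching. Reusing a matching until it has lost a small fraction of its weight follows Gupta and Peng [GP].

The new observation is that the output need not be robust at all. A sample can be redrawn and solved in time roughly proportional to the size of the matching, so the adversary pays for a new sample by destroying the old matching. Only a failed sample requires a pass over the graph. The number of failures is bounded regardless of the deletions that occur between them.

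We carry weights throughout, since this costs nothing. For Theorem 1, read $w\equiv1$ and $W=w_{\min}=1$.

## 2. The static algorithm

We may assume $\varepsilon\ge 1/(nW)$, because at that accuracy an approximate matching is already optimal. Let $\delta$ be the largest power of two with $\delta\le\varepsilon/8$. Then $\delta\le 1/16$ and $1/\delta=n^{O(1)}$.

A *dual* $D$ consists of numbers $y_v\ge0$ for the vertices, a laminar family $\Omega$ of vertex sets of odd size at least 3, and numbers $z_B\ge 0$ for $B\in\Omega$. For any edge $uv$ of $G$, put
$$D(uv)=y_u+y_v+\sum_{B\in\Omega:\ u,v\in B}z_B .$$
We say that $D$ *violates* $e$ if $D(e)<(1-\delta)w(e)$.

**Fact (Duan and Pettie [DP, Section 3]).** Given an edge set $H$, a deterministic algorithm $\mathrm{Static}(H)$ computes, in time $O((|H|+1)\,\delta^{-1}\log 2W)$, a matching $M\subseteq H$ and a dual $D$ such that:

- **(a)** $D$ violates no edge of $H$;
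- **(b)** $D(e)\le(1+4\delta)w(e)$ for every $e\in M$;
- **(c)** $y_v=0$ for every unmatched vertex $v$, and every $B\in\Omega$ contains exactly $(|B|-1)/2$ edges of $M$;
- **(d)** all $y_v$ and $z_B$ are multiples of $\delta/2$.

These are the relaxed complementary slackness conditions of their basic scaling algorithm at the end of its last scale, with their parameter $\epsilon'$ set to $\delta$. Conditions (a), (b) and (d) come from "near domination", "near tightness" and "granularity", and $\Omega$ is the family of blossoms.

We use three simple consequences.

**Weak duality.** Every matching $N$ of $G$, whether or not it lies in $H$, satisfies
$$\sum_{e\in N}D(e)\ \le\ \sum_v y_v+\sum_{B\in\Omega}z_B\frac{|B|-1}{2}\ =\ \sum_{e\in M}D(e)\ \le\ (1+4\delta)\,w(M). \tag{1}$$
The first step holds because $N$ is a matching, the second is (c), and the third is (b).

**Short description.** If $|M|=k$, then $D$ can be written in $O((k+1)\log n)$ bits. Indeed, by (c) at most $2k$ values $y_v$ are nonzero. A set of $\Omega$ containing $j$ matched edges has $2j+1\le3j$ vertices, so the maximal sets of $\Omega$ cover at most $3k$ vertices. Hence $\Omega$ is described by a forest with at most $6k$ nodes, whose leaves are these vertices. Finally, each nonzero $y_v$ or $z_B$ is a summand of $D(e)$ for some $e\in M$. By (b) and (d), it is one of at most $4W/\delta=n^{O(1)}$ values.

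**Finding violated edges.** All edges of $G$ violated by $D$ can be listed in $O(m)$ time. Store at each node of the forest the sum of $z$ on its path to the root. The last term of $D(uv)$ is the value stored at the lowest common ancestor of $u$ and $v$, or zero if there is none. Such ancestors can be found in constant time after linear preprocessing [HT].

## 3. The algorithm

Let $L=\lceil 2\log_2 n\rceil$ and $K=L/\delta$. Write $E$ for the current edge set. The algorithm keeps an integer threshold $\tau$ and a sampling probability $p(e)$ for each $e\in E$. We write $p(F)=\sum_{e\in F}p(e)$.

```
τ ← nW
repeat                                                  (a phase)
    p(e) ← 2^(−L) for every e in E
    while fewer than K trials of this phase have failed:
        H ← Sample(p);  (M, D) ← Static(H)              (a trial)
        if w(M) > τ:                                    (success)
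            output M and process deletions, removing deleted edges
            from M, until M has lost more than a δ fraction of its weight
        else:                                           (failure)
            double p(e) for every e in E that D violates
    τ ← ⌊(1−δ)τ⌋
```

When a deletion makes $M$ too light, the algorithm runs on to its next success before answering that deletion. It stops as soon as $E$ is empty.

**Sampling.** At the start of each phase and after each failure, group the edges by their value of $p$. For $j=0,\dots,L$, cut the group with $p(e)=2^{-j}$ into *blocks* of $2^j$ slots, with one edge per slot. The last block of a group may have empty slots, which are not stored. This takes $O(m)$ time and creates at most $\min\{m,\ p(E)+L+1\}$ blocks.

$\mathrm{Sample}(p)$ picks one uniformly random slot from each block, using fresh independent random bits. It returns the edges in these slots that have not been deleted. Its running time is linear in the number of blocks. For every fixed $F\subseteq E$,
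$$\Pr[H\cap F=\emptyset]=\prod_{\text{blocks }X}\big(1-p(F\cap X)\big)\le \exp(-p(F)). \tag{2}$$

An edge with $p(e)=1$ is always sampled, so by (a) it is never violated. Thus $p(e)$ never exceeds 1, and **each edge is violated in at most $L$ failures of a phase**.

## 4. Analysis

The first lemma gives correctness. It holds for every outcome of the random choices.

**Lemma 3.** At all times, $\tau+1\ge(1-7\delta)\mu(G)$. There are $O(\delta^{-1}\log n)$ phases.

*Proof.* The inequality holds initially, and deletions preserve it. Consider the end of a phase with threshold $\tau$, and let $D_1,\dots,D_K$ be the duals of its failures. Let $N$ be a maximum weight matching of the graph at this moment.

Each edge of $N$ was present throughout the phase. So at least $K-L=(1-\delta)K$ of the duals $D_i$ do not violate it. Applying (1) to each failure gives
$$(1-\delta)^2K\,w(N)\ \le\ \sum_{i=1}^K\sum_{e\in N}D_i(e)\ \le\ K(1+4\delta)\,\tau .$$
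Hence $\tau\ge(1-6\delta)\mu(G)$. The next threshold $\tau'$ therefore satisfies $\tau'+1>(1-\delta)\tau\ge(1-7\delta)\mu(G)$.

The threshold reaches 0 within $O(\delta^{-1}\log (nW))$ phases. The displayed inequality shows that a phase with $\tau=0$ cannot end while $G$ has an edge. ∎

In particular, there are $O(\delta^{-2}\log^2 n)$ failures in total, so every deletion is answered. Every answer has weight at least
$$(1-\delta)(\tau+1)\ge(1-8\delta)\mu(G)\ge(1-\varepsilon)\mu(G).$$

The second lemma shows that the samples stay small. For a phase with threshold $\tau$, put
$$s=1+\min\{n,\ \tau/w_{\min}\}.$$
Every failed trial of the phase has $|M|<s$. In the unweighted case, $s=\tau+1$.

**Lemma 4.** With probability at least $1-n^{-c}$, the bound $p(E)=O(s\,\delta^{-1}\log^2 n)$ holds at all times.

*Proof.* Consider one trial, and condition on everything that happened before its sample is drawn. This fixes $E$, $p$, $\tau$ and the blocks, whatever the adversary's strategy.

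If the trial fails, its dual has a description of $O(s\log n)$ bits. It therefore lies in a family $\mathcal D$ of at most $n^{as}$ duals, where $a$ is a constant and $\mathcal D$ does not depend on the sample. For $D\in\mathcal D$, let $F_D$ be the set of edges in $E$ that $D$ violates. Call $D$ *bad* if $p(F_D)>(a+b)s\ln n$, where the constant $b$ is chosen below.

By (a), the trial can return $D$ only if $H\cap F_D=\emptyset$. By (2) and a union bound, the trial fails with a bad dual with probability at most
$$n^{as}\cdot n^{-(a+b)s}\le n^{-b}.$$

Every run has at most $m$ successes and $O(\delta^{-2}\log^2n)$ failures, hence $n^{O(1)}$ trials. So for a large enough constant $b$, with probability at least $1-n^{-c}$ no failure has a bad dual.

Each phase starts with $p(E)\le m2^{-L}\le1$. Deletions only decrease $p(E)$. Each of the at most $K$ failures of the phase increases it by $p(F_D)=O(s\log n)$. Since $K=O(\delta^{-1}\log n)$, the bound follows. ∎

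**Proof of Theorem 1.** Correctness was shown after Lemma 3. Assume the event of Lemma 4. Marking an edge as deleted and removing it from $M$ takes constant time. The remaining work is as follows.

- A failure costs $O(m\delta^{-1}\log 2W)$, including finding the violated edges and rebuilding the blocks. There are $O(\delta^{-2}\log^2n)$ failures. This also covers the $O(m)$ cost of starting each phase.
- A success uses $O(s\delta^{-1}\log^2n)$ blocks and does not scan the graph. It costs $O(s\delta^{-2}\log^2n\,\log 2W)$.

Let $S$ be the sum of $s$ over all successes. The total time is
$$O\big((m/\delta+S)\cdot\delta^{-2}\log^2n\,\log 2W\big). \tag{3}$$

In the unweighted case, a success has $|M|\ge\tau+1=s$. More than $\delta s$ edges are deleted before this matching is discarded. Hence $S\le m/\delta$, and (3) is $O(m\varepsilon^{-3}\log^2n)$. ∎

## 5. Weighted graphs

**Proof of Theorem 2.** Correctness and (3) were proved with weights. Since $m\le\min\{mR,n^2\}$ and $\log 2W=O(\log n)$, it suffices to show that $S=O(mR/\delta)$ and $S=O(n^2\delta^{-1}\log n)$.

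For the first bound, a success has $w(M)\ge\max\{\tau,w_{\min}\}\ge s\,w_{\min}/2$. Weight more than $\delta\,w(M)$ is deleted before $M$ is discarded. The initial total weight is at most $mR\,w_{\min}$, so $S\le 2mR/\delta$.

For the second bound, greedy edge colouring splits $E$ into fewer than $2n$ matchings. By Lemma 3, at all times
$$w(E)\le2n\,\mu(G)\le4n(\tau+1).$$
Fix $j\ge 0$ and consider the phases with $2^j\le\tau+1<2^{j+1}$. When the first of them begins, $w(E)\le 8n2^j$. Each of their successes is followed by the deletion of weight more than $\delta2^j$. So these phases contain at most $8n/\delta$ successes. There are $O(\log n)$ values of $j$, and $s\le n+1$, so $S=O(n^2\delta^{-1}\log n)$. ∎

**Dense graphs.** Theorem 2 gives update time $\tilde O(\varepsilon^{-3})$ when $m=\tilde\Theta(n^2)$, and $\hat O(\varepsilon^{-3})$ when $m=\hat\Theta(n^2)$. This implies the dense-graph bounds of [CST, Theorems 1.3 and 1.4], which are $\tilde O(\varepsilon^{-41})$ and $\hat O(\varepsilon^{-17})$ for general graphs and $\hat O(\varepsilon^{-6})$ for bipartite graphs. Those bounds were proved against a weaker adversary, who sees only the output.

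**Arbitrary density.** The deterministic reduction of Gupta and Peng [GP] turns a decremental algorithm with update time $T(\varepsilon,W)$ into one with update time $\tilde O\big(T(\Theta(\varepsilon),\varepsilon^{-O(1/\varepsilon)})\big)$. Applying it to Theorem 2, as [CST] do to their algorithm, gives $\tilde O(\varepsilon^{-O(1/\varepsilon)})$. This is the remaining claim of [CST, Theorem 1.3].

Chen's newer reduction [C1] reduces polynomially bounded weights to $R=O(1/\varepsilon)$. It loses $\operatorname{polylog}(1/\varepsilon)$ factors in accuracy and time, and adds $\tilde O(\varepsilon^{-3})$ to the update time. With it, Theorem 2 gives amortized update time $\tilde O(\varepsilon^{-4})$ for weighted general graphs of any density.
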